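# Purely even harmonic emission proportional to the dc current in boundary-driven chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Su-Schrieffer-Heeger (SSH) chain between a Lindblad source and sink was recently found, numerically, to emit even harmonics although its Hamiltonian is inversion symmetric. We show that the usual selection rule is in fact reversed. The steady state emits no odd harmonics, at any chain length, reservoir coupling or field strength, while every even harmonic is present for almost all laser parameters. The absence of odd harmonics extends to disordered bipartite lattices in any dimension. With interactions, odd harmonics are odd functions of the interaction strength. We then obtain the steady state of centrosymmetric chains with an arbitrary unit cell and arbitrary boundary rates, up to exponentially small finite-size corrections. It implies that the bulk response to any pulse is the dc current times a waveform that does not depend on the reservoirs. All harmonic intensities therefore scale as the square of the dc current, from weak coupling to the Zeno regime.

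## I. Introduction

Which harmonics a strongly driven system can radiate is largely decided by symmetry. For a centrosymmetric system in equilibrium, inversion combined with a half-period time shift leaves only the odd orders [1,2]. A dc current removes this constraint without changing the lattice.

Current-induced second-harmonic generation has been calculated perturbatively for semiconductors and semimetals [3,4]. Kanega and Sato treated strong laser fields in graphene numerically, starting from a weakly displaced Fermi sea, and found a response linear in the dc field [5]. Biased molecular junctions have also been studied [6]. In these works the even harmonics accompany the ordinary odd response.

Jangjan *et al.* [7] considered high-harmonic generation (HHG) in an SSH chain whose current is sustained by gain and loss at the two ends. They observed that the dissipator breaks inversion symmetry, so that even harmonics are no longer forbidden. Their simulations showed that these harmonics appear together with the current. Two questions remain: which selection rule replaces the old one, and how exactly does the emission depend on the current?

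Several earlier results bear on these questions. An antiunitary sublattice transformation relates repulsive and attractive interactions in closed [8] and open [9,10] systems. Reflection combined with exchange of source and sink constrains steady currents in spin chains [11]. In closed SSH systems, particle-hole symmetry suppresses odd field orders in the contribution of zero-energy edge states [12], and it can switch off a transverse polarization channel [13].

On the transport side, the steady state of the uniform chain is known exactly [14]. The SSH current has been calculated for weakened end bonds [15]. Bruneau *et al.* derived the limiting transmission of a long periodic sample between Hamiltonian reservoirs [16], and the series form of our dc current is the Lindblad counterpart of their formula.

In this work, we answer both questions analytically. The transformations of Refs. [8–11] turn out to forbid all odd harmonics in the total current, and we prove that the even ones survive. We also construct the full steady-state correlation matrix of a long centrosymmetric chain. From it we derive a proportionality between emission and dc current that is perturbative in neither the laser field, the bias nor the contact strength.

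## II. Model and Theoretical Framework

### A. Hamiltonian

We consider spinless fermions on sites $j=1,\dots,L$, with the real single-particle Hamiltonian

$$h_{j,j+1}=h_{j+1,j}=w_j\neq0,\qquad h_{jj}=\mu_j .$$

We call the chain *periodic and centrosymmetric* if $L=Np$ and its parameters extend to all integers with

$$w_{j+p}=w_j=w_{-j},\qquad \mu_{j+p}=\mu_j=\mu_{1-j}. \tag{1}$$

We write $H$ for the Hamiltonian of the infinite chain, $w=w_0$ for the inter-cell hopping, and $\mathcal P$ for the reflection $j\to L+1-j$. The SSH chain has $p=2$, $w_1=v$ and $\mu_j=0$.

The laser enters in length gauge as a real diagonal matrix $V(t)$, continuous in time and otherwise arbitrary. Reference [7] uses $V_j(t)=x_jS(x_j)E(t)$ with a spatial envelope $S$.

### B. Dissipative evolution

Each end site $\nu\in\{1,L\}$ has jump operators $\sqrt{2g_\nu f_\nu}\,c_\nu^\dagger$ and $\sqrt{2g_\nu(1-f_\nu)}\,c_\nu$. Here $g_\nu>0$ is the contact strength and $f_\nu\in[0,1]$ is the reservoir filling. The setting of Ref. [7] is $g_1=g_L=\gamma/2$, $f_1=0$, $f_L=1$.

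The correlation matrix $\mathcal C_{jk}=\langle c_j^\dagger c_k\rangle$ obeys [7,15]

$$\dot{\mathcal C}=\mathcal M(t)\mathcal C+\mathcal C\mathcal M(t)^\dagger+2\sum_\nu g_\nu f_\nu P_\nu,\qquad \mathcal M(t)=i[h+V(t)]-G, \tag{2}$$

where $P_j=|j\rangle\langle j|$ and $G=g_1P_1+g_LP_L$. The symbol $\mathcal M$ without an argument refers to $V=0$. The particle current from site $j+1$ to site $j$ is

$$I_j=2w_j\,\mathrm{Im}\,\mathcal C_{j,j+1}. \tag{3}$$

Let $W(t,s)$ be the propagator of $\dot\psi=\mathcal M(t)\psi$. Then $d\|\psi\|^2/dt=-2\sum_\nu g_\nu|\psi_\nu|^2$. If the norm is constant on an interval, $\psi_1$ vanishes there, and the equation of motion forces $\psi_2,\psi_3,\dots$ to vanish in turn. Hence $\|W(t,s)\|<1$ for $t>s$. Equation (2) therefore has a unique attracting steady state $\mathcal C_{\rm ss}$ for $V=0$, and a unique attracting periodic solution for periodic $V$.

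### C. Steady-state solution

The source term for $\mathcal C-f_1\mathbb 1$ is $2g_L(f_L-f_1)P_L$. All currents that evolve from the steady state are thus proportional to $f_L-f_1$. In the steady state itself every bond carries

$$I_{\rm dc}=2g_1[(\mathcal C_{\rm ss})_{11}-f_1]=4g_1g_L(f_L-f_1)\int_0^\infty|\langle1|e^{\mathcal Mt}|L\rangle|^2dt. \tag{4}$$

The integral is positive because $\langle 1|\mathcal M^{L-1}|L\rangle\ne0$.

For a periodic centrosymmetric chain we can give the whole matrix $\mathcal C_{\rm ss}$. The formula uses the following properties of the closed chain.

- $a(\varepsilon)$ and $b(\varepsilon)$ are the solutions of $H\psi=\varepsilon\psi$ with $(a_0,a_1)=(0,1)$ and $(b_0,b_1)=(-1/w,0)$.
- $\sigma(\varepsilon)$ is the continuous part of the local density of states at site 1 of the half-infinite chain $j\ge1$, and $Z=\int\sigma\,d\varepsilon>0$.
- $Q$ and $\tilde Q$ project onto the bound states of the half-infinite chains $j\geq1$ and $j\ge2$.

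We define

$$K_{jk}=\frac{i}{2Z}\int\sigma\,(a_jb_k-b_ja_k)\,d\varepsilon, \tag{5}$$

$$R(g)=\frac1{2Z}\Big(\frac1g+\frac g{w^2}\Big),\qquad B(g)=\frac1{2Z}\Big[\frac Qg+\frac g{w^2}(P_1+\tilde Q)\Big]. \tag{6}$$

The matrix $K$ is Hermitian, commutes with $H$, is odd under $\mathcal P$ and carries unit current on every bond. Its entries decay exponentially away from the diagonal. The matrix $B$ is exponentially localized at the left end.

From now on $A$ and $\kappa$ denote positive constants that depend only on the unit cell and on $g_1,g_L$. Their values may change from line to line.

**Result 1 (steady state).** *For a periodic centrosymmetric chain, let*

$$I_\infty=\frac{f_L-f_1}{R(g_1)+R(g_L)},\qquad \bar f=f_1+I_\infty R(g_1), \tag{7}$$

$$\tilde{\mathcal C}=\bar f\,\mathbb 1+I_\infty\big[K-B(g_1)+\mathcal PB(g_L)\mathcal P\big], \tag{8}$$

*with all matrices restricted to the sites $1,\dots,L$. Then $\|\mathcal C_{\rm ss}-\tilde{\mathcal C}\|\le Ae^{-\kappa L}$ and $|I_{\rm dc}-I_\infty|\le Ae^{-\kappa L}$.*

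The proof is given in Appendices A and B. Away from the ends, the four reservoir parameters enter only through the uniform filling $\bar f$ and the current. The reason is that Eq. (1) makes the modulus of the surface Green's function constant across all bands.

## III. High-Harmonic Generation

As in Ref. [7], the emitted spectrum is the squared Fourier transform of the total current $J(t)=\sum_jI_j(t)$, whose overall sign is immaterial. We consider two protocols.

For a monochromatic drive $V_j=E_0\xi_j\cos\omega t$, the harmonic amplitudes are the coefficients of the periodic solution, $J(t)=\sum_nJ_ne^{in\omega t}$.

For a pulse applied to $\mathcal C_{\rm ss}$, spectral lines have a finite width. We then define the $n$th harmonic as the part of $J(t)$ that varies as $e^{in\varphi}$ with the carrier-envelope phase $\varphi$.

In both protocols the odd harmonics vanish if $J(t)$ is unchanged under $V\to-V$. This replacement shifts $t$ by half a period in the first case and $\varphi$ by $\pi$ in the second.

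## IV. Selection Rules from the Liouvillian Structure

### A. Absence of odd harmonics

The first rule is not restricted to chains or to free fermions. Take any finite lattice with signs $s_j=\pm1$ such that

$$h_{jk}=-s_js_kh_{jk}^*\quad\text{for all }j,k. \tag{9}$$

This includes every bipartite lattice with real, possibly disordered, hoppings and no on-site energies. It also includes the Haldane Chern insulator with purely imaginary second-neighbor hopping and no staggered potential. Let

$$\hat H(t)=\sum_{jk}h_{jk}c_j^\dagger c_k+\sum_jV_j(t)\hat n_j+\sum_{j<k}U_{jk}\hat n_j\hat n_k ,$$

and allow jump operators proportional to $c_j$, $c_j^\dagger$ and $\hat n_j$ on any sites.

**Result 2 (no odd harmonics).** *(a) Assume Eq. (9), and let the system start from its field-free steady state, assumed unique. Then every bond current satisfies*

$$I_{jk}[V,U](t)=I_{jk}[-V,-U](t). \tag{10}$$

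*For $U=0$ all odd harmonics vanish.*

*(b) For the chain of Sec. II with arbitrary $\mu_j$, assume instead $\mathcal Ph\mathcal P=h$, $g_1=g_L$ and $\mathcal PV\mathcal P=-V$. Then $J[V](t)=J[-V](t)$, and $\mathrm{Tr}\,\mathcal C_{\rm ss}=L(f_1+f_L)/2$.*

To prove (a), let $\Theta$ be the antiunitary operator with $\Theta c_j\Theta^{-1}=s_jc_j$. By Eq. (9) it reverses the hopping term. It preserves the potential and the interaction, and it changes each jump operator by at most a sign.

Since $\Theta$ also reverses $i$, the state $\Theta\rho(t)\Theta^{-1}$ obeys the Lindblad equation with the original hopping and dissipators, but with $(V,U)\to(-V,-U)$. In particular, $\Theta$ maps the steady state for $U$ to that for $-U$. The current operator $-i(h_{jk}c_j^\dagger c_k-\text{h.c.})$ is invariant, because $i$ and the hopping both change sign. This gives Eq. (10).

For the noninteracting chain with $\mu_j=0$, the map reads $\mathcal C_{jk}\to s_js_k\mathcal C_{jk}^*$ with $s_j=(-1)^j$. Only uniqueness of the correlation matrix is then needed. Section II B supplies it for both protocols.

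To prove (b), put $D=\mathcal C-\tfrac12(f_1+f_L)\mathbb 1$. It obeys Eq. (2) with the source term $g_1(f_L-f_1)(P_L-P_1)$, which is odd under reflection. Hence $-\mathcal PD\mathcal P$ solves the same equation with $V\to-V$. Uniqueness gives $D_{\rm ss}=-\mathcal PD_{\rm ss}\mathcal P$, so $\mathrm{Tr}\,D_{\rm ss}=0$. It also gives $D[-V]=-\mathcal PD[V]\mathcal P$ in both protocols. Reflection reverses the current, so $I_j[-V]=I_{L-j}[V]$, and summing over $j$ completes the proof.

Part (a) covers the model of Ref. [7] for every $\gamma>0$, every envelope and every pulse length, without approximation. For interacting particles, it shows that the $n$th harmonic of a pulse response has parity $(-1)^n$ under $U\to-U$. Any odd harmonic in such a lattice is therefore an interaction effect.

### B. Presence of all even harmonics

Broken inversion symmetry permits even harmonics, but it does not show that they are emitted. The next statement does.

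**Result 3 (all even harmonics occur).** *Take any chain of Sec. II with $f_1\ne f_L$, driven by $V_j=E_0\xi_j\cos\omega t$ with a nonconstant profile $\xi_j$. Outside a set of $(E_0,\omega)$ of measure zero, $J_{2m}\neq0$ for every integer $m$.*

The proof is given in Appendix C. For $f_1=f_L$, the state $\mathcal C=f_1\mathbb 1$ is unaffected by the laser and nothing is emitted. The selection rule for the SSH chain is thus complete. Without a dc current there are no harmonics. With a dc current, the harmonics present are generically all the even ones and no others.

## V. Results and Discussion

### A. Proportionality of emission and current

Let $W_0(t)$ be the unitary propagator of $i[H+V(t)]$ on the closed infinite chain, with $V=0$ outside the sample. Define

$$F_j(t)=2w_j\,\mathrm{Im}\big[W_0(t)KW_0(t)^\dagger\big]_{j,j+1}. \tag{11}$$

This function depends on the lattice and the pulse, but on no reservoir parameter. Set $\ell_j=\min(j,L-j)$, $\bar w=\max_j|w_j|$ and $c=7\bar w$.

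**Result 4 (factorization).** *Let a periodic centrosymmetric chain start from its steady state at $t=0$. For every drive $V(t)$ and every bond,*

$$|I_j(t)-I_{\rm dc}F_j(t)|\le A\,|I_{\rm dc}|\,e^{ct-\kappa\ell_j}. \tag{12}$$

*If $V$ acts only on sites at distance at least $\ell$ from both ends, then with $F=\sum_{j\in\mathbb Z}(F_j-1)$,*

$$|J(t)-J(0)-I_{\rm dc}F(t)|\le A\,|I_{\rm dc}|\,e^{ct-\kappa\ell}. \tag{13}$$

*The constants do not depend on $L$ or on the strength and shape of the pulse.*

The proof is given in Appendix D. For a fixed pulse and observation window, the spectrum of the laser-induced current in the limit of distant contacts is therefore

$$P_J(\Omega)\propto I_{\rm dc}^2\,|\hat F(\Omega)|^2, \tag{14}$$

where $\hat F$ is the Fourier transform of $F$ over the window. Changing any of the four reservoir rates rescales the entire waveform. The ratios and relative phases of the harmonics stay fixed, and reversing the current reverses the emitted field. One calibration of $F$ thus determines the current from the emission, with no knowledge of the contacts.

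The waveform is not trivial. Keeping only $V$ in $W_0$ and using $K_{j,j+1}=i/(2w_j)$ gives

$$F_j(t)=\cos\int_0^t(V_{j+1}-V_j)\,dt'+O(t),$$

uniformly in $V$. Moreover, $F$ is even in $V$ whenever $\mathcal PV\mathcal P=-V$, because $K$ is odd under $\mathcal P$. Result 2(b) therefore extends to unequal contacts, up to the error in Eq. (13).

### B. The SSH chain and graphene

The half-infinite SSH chain has a bound state only for $|v|<|w|$. It lies at zero energy and has weight $1-v^2/w^2$ on site 1. Hence $Z=\min(1,v^2/w^2)$. For the contacts of Ref. [7],

$$I_\infty=\frac{2\gamma\min(v^2,w^2)}{4w^2+\gamma^2},\qquad P_J(\Omega)\propto\frac{\gamma^2}{(4w^2+\gamma^2)^2}\,|\hat F(\Omega)|^2 . \tag{15}$$

Every harmonic intensity grows as $\gamma^2$ at weak coupling, peaks at $\gamma=2|w|$, and falls as $\gamma^{-2}$ in the Zeno regime. The full waveform is invariant under $\gamma\to4w^2/\gamma$.

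The matrix $K$ is elementary here. Let $w_>$ and $w_<$ be the hoppings of larger and smaller modulus. By Eq. (A3), the only nonzero entries above the diagonal, apart from $K_{j,j+1}=i/(2w_j)$, are

$$K_{j,j+2n+1}=\frac{i\,(w_<^2-w_>^2)}{2w_>w_<^2}\Big(-\frac{w_<}{w_>}\Big)^n\qquad(w_j=w_>,\ n\ge1). \tag{16}$$

This expression does not refer to the termination. The bulk emission per unit current is thus the same in the topological and trivial phases.

The factorization also holds in a two-dimensional example. Consider a honeycomb cylinder with hopping $w$, zigzag ends and an odd number of cells around its circumference. Let the outermost sites at each end have identical local reservoirs, and let $V$ be uniform around the circumference.

Each transverse momentum $q$ then gives an SSH chain with $v_q=2w\cos(q/2)\ne0$ and the same $w$. By Eqs. (6) and (7), channel $q$ carries the fraction $Z_q/\sum_{q'}Z_{q'}$ of the current in the long-sample limit, whatever the reservoirs. Equation (14) therefore holds with $F=\sum_qZ_qF^{(q)}/\sum_qZ_q$.

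### C. Weak coupling and finite preparation time

Reference [7] reports that, for very small $\gamma$, the exact steady state empties and its spectrum becomes dominated by odd harmonics. Result 2 excludes both effects, since $\mathrm{Tr}\,\mathcal C_{\rm ss}=N$ and the odd harmonics vanish for every $\gamma>0$. The reported couplings, $\gamma\lesssim10^{-11}$, make the steady-state equation badly conditioned. Rounding error is therefore a plausible cause, although we have not checked this numerically.

The true limit follows from the proof of Result 2(b). The matrix $D_{\rm ss}$ is odd under reflection, and $i[h,\cdot\,]$ is invertible on odd matrices because the spectrum of $h$ is simple. Thus $D_{\rm ss}$ is analytic in $\gamma$ near zero and vanishes there. At fixed $L$ we obtain $\mathcal C_{\rm ss}=\tfrac12\mathbb 1+O(\gamma)$ and $I_{\rm dc}=\gamma/2+O(\gamma^2)$. For any fixed pulse, $J(t)/I_{\rm dc}$ has a finite limit as $\gamma\to0$.

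Odd harmonics can occur when the chain has relaxed for only a finite time $\tau$ from its ground state $\tfrac12(\mathbb 1-\mathrm{sgn}\,h)$. The map $\mathcal C_{jk}\to s_js_k\mathcal C^*_{jk}$ preserves $\mathbb 1$ and reverses $\mathrm{sgn}\,h$. By linearity of Eq. (2), the part of $I_j(t)$ that is odd in the field is exactly

$$-w_j\,\mathrm{Im}\big[W(t,0)\,e^{\mathcal M\tau}(\mathrm{sgn}\,h)\,e^{\mathcal M^\dagger\tau}W(t,0)^\dagger\big]_{j,j+1}.$$

Its modulus is at most $|w_j|\,\|e^{\mathcal M\tau}\|^2$. The odd harmonics thus measure the remaining memory of the initial state.

## VI. Summary and outlook

We have shown that a boundary-driven SSH chain radiates only even harmonics, and generically all of them. For every periodic centrosymmetric chain, the bulk emission is the dc current multiplied by a reservoir-independent waveform. These statements replace the numerically observed connection between current and even harmonics [7] by an exact selection rule and a quantitative law.

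Results 2 and 3 hold at any length and pulse duration. Result 4 is informative only for times shorter than a constant times the distance to the contacts. It does not cover the long pulses and short chain simulated in Ref. [7], for which we establish proportionality in the bias and in the weak-coupling limit.

All results assume local Markovian reservoirs, whose fillings do not depend on energy. For a Fermi sea at finite bias the ordinary odd response is present [5]. It remains open how that response disappears with increasing bias, and whether some form of the factorization survives interactions.

## Appendix A: Construction of the steady state

We use the following standard facts about half-infinite periodic Jacobi matrices [17].

- The spectral measure of the first site has an absolutely continuous part on the bands and finitely many point masses, whose eigenvectors decay exponentially.
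- The $a_j$, $j\ge1$, are its orthonormal polynomials, of degree $j-1$.
- The square-summable solution at complex energy tends, inside a band, to a Bloch wave with a nonreal multiplier.

For the chain $j\geq2$, the orthonormal polynomials are $w_1b_j$, of degree $j-2$. We denote the continuous density of that chain by $\tilde\sigma$.

### 1. Surface Green's function

Let $h_+$ be the Hamiltonian on $j\ge1$. Put $\psi=(h_+-\varepsilon-i0)^{-1}|1\rangle$ and $m=\psi_1$, so that $\sigma=\mathrm{Im}\,m/\pi$. The vector $\psi$ extends to a solution of $H\psi=\varepsilon\psi$ with $\psi_0=-1/w$.

Inside a band, $\psi_{j+p}=e^{ik}\psi_j$ with $e^{ik}$ nonreal. By Eq. (1), $\psi^*_{1-j}$ is a solution with the same multiplier, so $\psi^*_{1-j}=\lambda\psi_j$ for some $\lambda$. Taking $j=0$ and $j=1$ gives $|\psi_1|=|\psi_0|$, that is, $|m|=1/|w|$.

The Green's function $\tilde m$ of the chain $j\ge2$ satisfies $1/m=\mu_1-\varepsilon-w_1^2\tilde m$. Taking imaginary parts gives

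$$w_1^2\tilde\sigma=\sigma/|m|^2=w^2\sigma. \tag{A1}$$

Orthonormality of the two polynomial families now yields, on the sites $j\ge1$,

$$\int\sigma\,aa^T d\varepsilon=\mathbb 1-Q,\qquad \int\sigma\,bb^Td\varepsilon=\frac{\mathbb 1-P_1-\tilde Q}{w^2}. \tag{A2}$$

### 2. Properties of $K$

The antisymmetric kernel $d_{jk}=a_jb_k-b_ja_k$ solves the eigenvalue equation in each index, so $[H,K]=0$. As a solution in $k$, it is fixed by $d_{jj}=0$ and the Wronskian relation $w_jd_{j,j+1}=1$. This characterization and Eq. (1) give $d_{j+p,k+p}=d_{jk}=-d_{1-j,1-k}$. Hence $K$ is periodic and odd under $\mathcal P$, with $K_{j,j+1}=i/(2w_j)$.

For $j\geq 1$ and $k\ge j+2$, the polynomial $a_k$ is orthogonal to $b_j$ in the full spectral measure of the chain $j\ge1$. Likewise, $b_k$ is orthogonal to $a_j$ in that of the chain $j\ge2$. Let $(\varepsilon_r,z_r)$ and $(\tilde\varepsilon_r,\tilde z_r)$ be the positions and weights of the point masses of these measures. With Eq. (A1),

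$$K_{jk}=\frac i{2Z}\Big[\sum_rz_r\,b_j(\varepsilon_r)a_k(\varepsilon_r)-\frac{w_1^2}{w^2}\sum_r\tilde z_r\,a_j(\tilde\varepsilon_r)b_k(\tilde\varepsilon_r)\Big]. \tag{A3}$$

Each $k$-dependent factor is a bound-state wave function. By periodicity we may take $1\le j\le p$, and we obtain $|K_{jk}|\le Ae^{-\kappa|j-k|}$. Equation (6) gives $|B_{jk}|\le Ae^{-\kappa(j+k)}$.

### 3. One contact

On the half-infinite chain, $h_+a=\varepsilon a$ and $h_+b=\varepsilon b+|1\rangle$. With $\mathcal M_+=ih_+-gP_1$, the sequence $u=a-igb$ therefore satisfies $\mathcal M_+u=i\varepsilon u$. It follows that $\mathcal M_+uu^\dagger+uu^\dagger\mathcal M_+^\dagger=0$ entry by entry. The same equation holds for

$$Y(g)=\frac1{2gZ}\int\sigma\,uu^\dagger d\varepsilon=R(g)\mathbb 1+K-B(g), \tag{A4}$$

where we used Eqs. (5), (6) and (A2). Thus $f_1\mathbb 1+I_\infty Y(g_1)$ is an exact stationary solution for the left contact alone. By reflection, $f_L\mathbb 1-I_\infty\mathcal PY(g_L)\mathcal P$ is one for the right contact alone. By Eq. (7), both tend to $\bar f\mathbb 1+I_\infty K$ away from their contacts.

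### 4. Two contacts

Let $\mathcal E$ be the right-hand side of Eq. (2) at $V=0$, evaluated on $\tilde{\mathcal C}$. Its entry $(j,k)$ involves only the entries of $\tilde{\mathcal C}$ at $(j,k)$, $(j\pm1,k)$ and $(j,k\pm1)$. There are three cases.

1. If $j,k\le3L/4$, these entries differ from those of the exact left solution only by $I_\infty\mathcal PB(g_L)\mathcal P$, which is exponentially small in $L$ there.
2. If $j,k\ge L/4+1$, the mirror argument applies.
3. Otherwise $|j-k|>L/2-1$, and all entries involved are exponentially small.

Hence $\|\mathcal E\|\le Ae^{-\kappa L}$. The error is exactly

$$\mathcal C_{\rm ss}-\tilde{\mathcal C}=\int_0^\infty e^{\mathcal Mt}\,\mathcal E\,e^{\mathcal M^\dagger t}dt .$$

Since $\mathcal E$ is Hermitian, Eq. (B1) below bounds the norm of this integral by $AN^8\|\mathcal E\|$. Decreasing $\kappa$ absorbs the power of $N$. Evaluating Eq. (3) on a central bond gives the bound on $I_{\rm dc}$ and completes Result 1.

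## Appendix B: Polynomial bound on the relaxation time

We show that

$$\Big\|\int_0^\infty e^{\mathcal Mt}e^{\mathcal M^\dagger t}dt\Big\|\le AN^8 . \tag{B1}$$

By Plancherel's theorem, the left side is at most $\int\|(\mathcal M-i\varepsilon)^{-1}\|^2d\varepsilon/2\pi$. The norm $\|\mathcal M\|$ is bounded uniformly in $L$, and the region $|\varepsilon|>\|\mathcal M\|+1$ contributes a constant. It suffices to prove $\|(\mathcal M-i\varepsilon)^{-1}\|\le AN^4$ on the remaining interval.

Let $\mathsf T$ be the translation by one cell. Let $\Delta(\varepsilon)$ be the trace of the one-cell transfer matrix, a polynomial of degree $p$. The band energies satisfy $\Delta(\varepsilon)=2\cos k$, so $\Delta(H)=\mathsf T+\mathsf T^{-1}$ [18]. Writing $\Delta(\varepsilon)=\zeta+\zeta^{-1}$, we have

$$\mathsf T^{-1}(\mathsf T-\zeta)(\mathsf T-\zeta^{-1})=\Delta(H)-\Delta(\varepsilon)=q_\varepsilon(H)(H-\varepsilon), \tag{B2}$$

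where $q_\varepsilon$ is a polynomial with $\|q_\varepsilon(H)\|\le A$.

If $\phi$ is supported on $n$ consecutive cells, then $\mathsf T^n\phi$ is orthogonal to $\phi$. For any complex $\zeta$ it follows that

$$\max(1,|\zeta|^n)\|\phi\|\le\|(\mathsf T^n-\zeta^n)\phi\|\le n\max(1,|\zeta|^{n-1})\|(\mathsf T-\zeta)\phi\| ,$$

and so $\|(\mathsf T-\zeta)\phi\|\ge\|\phi\|/n$. Applying this to both factors in Eq. (B2) gives, for $\phi$ supported on the sample,

$$\|\phi\|\le AN^2\|(H-\varepsilon)\phi\|. \tag{B3}$$

Now let $(\mathcal M-i\varepsilon)\phi=\chi$. The real part of the scalar product with $\phi$ gives $g_1|\phi_1|^2+g_L|\phi_L|^2\le\|\phi\|\|\chi\|$. Extending $\phi$ by zero,

$$(H-\varepsilon)\phi=-i\chi-iG\phi+w\phi_1|0\rangle+w\phi_L|L+1\rangle .$$

Equation (B3) then gives $\|\phi\|\le AN^2\big(\|\chi\|+\sqrt{\|\phi\|\|\chi\|}\big)$. Hence $\|\phi\|\le AN^4\|\chi\|$, as required.

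## Appendix C: Nonvanishing of the even harmonics

Use the variables $\theta=\omega t$ and $\alpha=E_0/\omega$. The one-period map of Eq. (2) is analytic in $(\alpha,1/\omega)$ and is a strict contraction (Sec. II B). Its fixed point, and hence each $J_n$, is real analytic for real $\alpha$ and $\omega>0$. A real analytic function that is not identically zero vanishes only on a set of measure zero. As there are countably many harmonics, it suffices to show that no $J_{2m}$ vanishes identically.

Put $\delta_j=\xi_{j+1}-\xi_j$ and fix $\alpha\ne0$ with $|\alpha\delta_j|<2$ for all $j$. Write

$$\mathcal C=e^{i\alpha\xi\sin\theta}\,\hat{\mathcal C}\,e^{-i\alpha\xi\sin\theta},$$

where $\xi$ is the diagonal matrix of the $\xi_j$. Then $\hat{\mathcal C}$ obeys Eq. (2) with no potential and with hoppings $w_je^{i\alpha\delta_j\sin\theta}$. Their period averages are $w_j\mathcal J_0(\alpha\delta_j)\neq0$, where $\mathcal J_n$ is the Bessel function.

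Since $0\le\hat{\mathcal C}\le\mathbb 1$, the periodic solution varies by only $O(1/\omega)$ over a period. Integrating its equation over one period shows that $\hat{\mathcal C}(0)$ solves the steady-state equation of the averaged chain up to $O(1/\omega)$. That linear equation has a unique solution $\bar{\mathcal C}$, whose current $\bar I$ is nonzero by Eq. (4). Thus $\hat{\mathcal C}\to\bar{\mathcal C}$ uniformly as $\omega\to\infty$, and

$$I_j\to\bar I\,\frac{\cos(\alpha\delta_j\sin\theta)}{\mathcal J_0(\alpha\delta_j)}-2w_j\,\mathrm{Re}\,\bar{\mathcal C}_{j,j+1}\,\sin(\alpha\delta_j\sin\theta).$$

The second term contains only odd harmonics. Therefore

$$\lim_{\omega\to\infty}J_{2m}=\bar I\sum_j\frac{\mathcal J_{2m}(\alpha\delta_j)}{\mathcal J_0(\alpha\delta_j)} . \tag{C1}$$

For $0<|z|<2$ every $\mathcal J_{2m}(z)$ is positive, and at least one $\delta_j$ is nonzero. The sum is thus positive, which proves Result 3.

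## Appendix D: Locality of the driven response

All currents are proportional to $f_L-f_1$, so we may take $f_1=0$ and $f_L=1$. By Eq. (4) and Result 1, $I_{\rm dc}$ is then bounded below uniformly in $L$. It is therefore enough to bound absolute errors. The solution of Eq. (2) is

$$\mathcal C(t)-\bar f=W(t,0)(\mathcal C_{\rm ss}-\bar f)W(t,0)^\dagger+2\sum_\nu g_\nu(f_\nu-\bar f)\int_0^tW(t,s)P_\nu W(t,s)^\dagger ds. \tag{D1}$$

We use a light-cone argument of Lieb-Robinson type [19]. Expand $W$ and $W_0$ in powers of the hopping, treating all diagonal terms exactly. The diagonal propagators are contractions for every $V$, so the term of order $n$ has norm at most $(2\bar wt)^n/n!$. The terms of order greater than $r$ sum to at most $\eta=e^{2e\bar wt-r}$. In rows $j$ and $j+1$, the remaining terms involve only sites within distance $r$ of that bond.

Choose $r=\lfloor\ell_j/2\rfloor-1$. We may assume $r\geq0$ and $\eta\le1$, since otherwise Eq. (12) follows from the boundedness of $I_j$ and $F_j$. The truncated rows then have three properties.

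1. They are the same for $W(t,0)$ and $W_0(t)$, and their norm is at most 2.
2. They do not reach the contacts, so the integral in Eq. (D1) contributes at most $At\eta$ to $I_j$.
3. On their support, Result 1 gives $\mathcal C_{\rm ss}-\bar f=I_{\rm dc}K$ up to an error of norm $Ae^{-\kappa\ell_j}$.

It follows that

$$|I_j-I_{\rm dc}F_j|\le A(1+t)\eta+Ae^{-\kappa\ell_j}.$$

Since $2e<7$, this proves Eq. (12).

For Eq. (13), consider a bond at distance $d$ from the illuminated sites. Truncate at order $r=d-1$ and compare with the evolution for $V=0$. For that evolution $I_j=I_{\rm dc}$, and $F_j=1$ because $[H,K]=0$. The truncated rows agree, so $|I_j-I_{\rm dc}|$ and $|F_j-1|$ are both at most $Ae^{ct-d}$.

Use this estimate for bonds with $\ell_j<\ell/2$, and for $F_j-1$ on bonds outside the sample. Use Eq. (12) for all other bonds. The errors form geometric series with sum at most $Ae^{ct-\kappa\ell}$, which proves Eq. (13).
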